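\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\one{\mathbf 1}
\def\far{\mathbf 1_{\rm far}}
\def\tL{\widetilde L}
\def\tR{\widetilde{\mathcal R}}
\def\ta{\tilde a}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title[Submatrix detection at every signal strength]{The minimax risk of sparse submatrix detection\\ at every signal strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

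\begin{abstract}
We study the minimax risk $\cR$ of detecting an elevated-mean $n\times n$ submatrix of an $N\times N$ Gaussian matrix. We give one explicit function $\Psi$ such that $\log\cR\sim\log\Psi$, uniformly over all signal strengths, whenever $(\log N)^2\ll n\ll N$. With an additional error $o(1)$, the formula holds for every $n=o(N)$. It contains the phase diagram of Goswami and Mukherjee, replaces their constant-factor bounds below the detection boundary by exact asymptotics, and solves their open problem on the critical window. In the sparse regime the window has a Gaussian profile, and its center is given by a variational formula for a scalar Gaussian channel. For $N=n^{1+\alpha}$, this center agrees with the union-bound threshold, on the scale of the window, if and only if $\alpha\ge4$. The formula is proved for rectangular subtensors of any fixed order with comparable side lengths. The main step is a replica-symmetric formula, with logarithmic error, for the part of the likelihood ratio coming from submatrices close to the planted one.
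\end{abstract}
\maketitle

\section{Introduction}

A basic problem of high-dimensional testing is to decide whether a Gaussian noise matrix hides a small submatrix with raised mean. Butucea and Ingster \cite{BI} found the signal strength at which the minimax risk drops from $1$ to $0$, and Luo and Zhang \cite{LZ} treated tensors. Goswami and Mukherjee \cite{GM} recently went beyond this dichotomy. For polynomially related dimensions and signals at a fixed distance from the boundary, they found the exponent of the risk above the boundary and the order of its deficit from $1$ below it. On the boundary they obtained the limit $1/2$ for a submatrix of fixed size and one particular signal strength. They posed the description of the critical window as an open problem \cite[\S3.3]{GM}.

In this paper we find the risk at all signal strengths, including the window. The answer depends on two numbers: the signal-to-noise ratio of the sum of all entries, and the distance from a threshold $b$ at which the planted submatrix begins to dominate the likelihood ratio. The main difficulty is to locate $b$. The window is narrow, and the natural guess for $b$ can miss it by polynomially many window widths.

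\subsection{Model, notation and the testing problem}
Fix $d\ge2$. We observe $X=\theta+W$, indexed by $[N_1]\times\dots\times[N_d]$, where $W$ has independent $N(0,1)$ entries. Let $\cS$ be the family of product sets $S=S_1\times\dots\times S_d$ with $S_j\subset[N_j]$ and $|S_j|=n_j$, and put $M=|\cS|$. For $A>0$, let $\Theta(A)$ consist of those $\theta$ that are at least $A$ on some $S\in\cS$ and vanish elsewhere. The minimax risk is
\[
\cR=\inf_T\Big\{\P_0(T=1)+\sup_{\theta\in\Theta(A)}\P_\theta(T=0)\Big\},
\]
where $T$ ranges over all tests. Write $\rho_j=n_j/N_j$, $\ell_j=\log(1/\rho_j)$, $n=\min_jn_j$ and $\ell=\min_j\ell_j$. All limits are along sequences of problems with
\begin{equation}\label{eq:regime}
\ell\to\infty,\qquad \max_jn_j\le\kappa n,\qquad\max_j\ell_j\le\kappa\ell,
\end{equation}
for a fixed $\kappa\ge1$. The strength $A$ varies arbitrarily along the sequence, and $n$ may stay bounded. For equal side lengths, \eqref{eq:regime} says only that $n=o(N)$. Set
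\[
a=A\sqrt{n_1\cdots n_d},\qquad\rho=\rho_1\cdots\rho_d,\qquad\lambda=a\sqrt\rho .
\]

Let $I_p(r)$ be the mutual information between $\sigma\sim{\rm Bernoulli}(p)$ and $\sqrt r\sigma+Z$, where $Z$ is an independent standard normal variable. Define $b>0$ by
\begin{equation}\label{def:b}
b^2=\min_{q\in[1/2,1]^d}\frac{2\sum_jN_jJ_{\rho_j}(q_j)}{q_1\cdots q_d},\qquad
J_p(x)=\sup_{r\ge0}\Big\{I_p(r)-\frac{pr(1-x)}2\Big\}.
\end{equation}
We will see that $b^2\sim2\log M$. Finally, with $\Phi$ the standard normal distribution function, let
\begin{equation}\label{def:Psi}
\tau=\frac{a^2-b^2}{2a},\qquad w=\Phi(-\tau),\qquad
\Psi=\Psi(\lambda,\tau)=\E\min\big\{1,\,we^{\lambda Z-\lambda^2/2}\big\}.
\end{equation}
Explicitly,
\begin{equation}\label{eq:Psiexplicit}
\Psi=\Phi\Big(-\frac\lambda2+\frac{\log w}\lambda\Big)+w\,\Phi\Big(-\frac\lambda2-\frac{\log w}\lambda\Big).
\end{equation}

\subsection{Summary of main results for submatrices}\label{subsec:summary}
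Theorem~\ref{thm:main} gives $\log\cR\sim\log\Psi$ as soon as $\ell^2=o(n)$. We describe what this says in the principal setting of \cite{GM}, an $n\times n$ submatrix of an $N\times N$ matrix with $N=\lfloor n^{1+\alpha}\rfloor$. Here $a=An$, $\lambda=An^2/N$ and $b^2\sim4\alpha n\log n$.

\smallskip\noindent\emph{Above the detection boundary.}
We obtain the exponent of $\cR$ whenever $\cR\to0$, however slowly. It is $\lambda^2/8$ if $\tau\le0$ and $\tau^2/2$ if $\tau\ge\lambda$. These two cases contain the three exponents in \cite[Theorems 2.1--2.2]{GM}. Between them lies a further phase, with exponent $(\lambda^2+\tau^2)^2/(8\lambda^2)$.

\smallskip\noindent\emph{Below the detection boundary.}
Let $\delta\in(-1,0)$. For $A=n^{-(1-\alpha-\delta)}$ with $\alpha+\delta\le1/2$, and for $A=\sqrt{4(1+\delta)\alpha\log n/n}$ with $\alpha>1/2$, we get respectively
\[
1-\cR\sim\frac{n^\delta}{\sqrt{2\pi}}\qquad\text{and}\qquad
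1-\cR\sim\sqrt{\frac{2(1+\delta)\alpha}\pi}\;n^{1/2-\alpha}\sqrt{\log n}.
\]
These rates were known up to constant factors \cite[Theorems 2.3--2.4]{GM}.

\smallskip\noindent\emph{In the critical window.}
Uniformly in $A$,
\[
\cR=\begin{cases}2\Phi(-\lambda/2)+o(1),&\alpha\le1/2,\\ \Phi(b-An)+o(1),&\alpha>1/2.\end{cases}
\]
The two windows meet when $N^2\asymp n^3\log n$, and there both arguments of $\Psi$ matter. The center of the sparse window satisfies
\[
b=\sqrt{2\log M}-\Big(\frac{8\sqrt\pi}{3e^{3/8}}+o(1)\Big)\frac{n^{1/2-\alpha/8}}{\alpha\log n}+o(1).
\]
Thus there is another transition at $\alpha=4$. At the union-bound threshold $An=\sqrt{2\log M}$, the risk tends to $1/2$ if $\alpha\ge4$ and to $0$ if $\alpha<4$.

\subsection{Discussion of proof method}
The mixture likelihood ratio factors exactly as $e^{\lambda Z-\lambda^2/2}\tL$, where $Z$ is the normalized total sum and $\tL$ is independent of $Z$. Near the threshold we show that $\tL$ can be replaced by the constant $w$. This constant is the probability, under the alternative, that the terms of $\tL$ close to the planted set add up to little.

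The planted term alone does not decide this event. In the square case about $n^{1-\alpha/8}$ of the planted rows can be exchanged for other rows at almost no cost, and the resulting entropy moves the threshold. We compute it by interpolating between the tensor model and $d$ independent sequence models. The error term of the interpolation has no sign, so we control it by an exponential-moment argument due to Lata\l a. Two observations make that argument available. The model is at high temperature once it is restricted to a small ball around the planted set. Also, the posterior for a support of fixed size can be compared with a product measure at a polynomial cost. For the lower bound on the risk we then truncate each term of $\tL$ according to the total weight of its neighbors, in addition to its own weight.

\subsection{Organization}
Section~\ref{sec:main} states the results and Section~\ref{sec:disc} relates them to earlier work. Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:local} computes the entropy just described. The main theorem is proved in Section~\ref{sec:proof} and the other results in Section~\ref{sec:rest}.

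\subsection{Notation}
The constants $c,C$ depend only on $d$, $\kappa$ and any bounds assumed in the case under discussion. Inequalities are asserted far enough along the sequence. We write $x_+=\max(x,0)$ and $h(p)=-p\log p-(1-p)\log(1-p)$. The symbol $o_*(1)$ denotes a term that tends to $0$ and can be taken equal to $0$ when $\ell^2=o(n)$. We put $\cE_j=n_j\ell_j$ and $\cE=\sum_j\cE_j$, so that
\[
dn\ell\le\cE\le d\kappa^2n\ell,\qquad\log M\sim\cE .
\]

\section{Main Results}\label{sec:main}
All statements assume \eqref{eq:regime}. Since the sequence of signal strengths is arbitrary, the error terms in the next theorem are uniform in $A>0$.

\begin{theorem}[The risk at every signal strength]\label{thm:main}
We have
\[
\log\cR=(1+o(1))\log\Psi(\lambda,\tau)+o(1).
\]
If moreover $\ell^2=o(n)$, then $\log\cR=(1+o(1))\log\Psi(\lambda,\tau)$, and in particular $1-\cR\sim1-\Psi(\lambda,\tau)$.
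\end{theorem}

\begin{corollary}[Above and below the boundary]\label{cor:off}
\leavevmode
\begin{enumerate}
\item If $\lambda+\tau_+\to\infty$, then
\[
-\log\cR\sim\begin{cases}(\lambda^2+\tau_+^2)^2/(8\lambda^2),&\tau\le\lambda,\\ \tau^2/2,&\tau\ge\lambda.\end{cases}
\]
\item If $\ell^2=o(n)$, $\lambda\to0$ and $\limsup a/b<1$, then $1-\cR\sim\lambda/\sqrt{2\pi}$.
\end{enumerate}
\end{corollary}

\begin{corollary}[The critical window]\label{cor:window}
We have $\cR=\Psi(\lambda,a-b)+o(1)$. Moreover, for fixed $\gamma\in(0,1)$, the smallest worst-case type II error of a test of level $\gamma$ is
\[
\Phi(b-a)\,\Phi\big(\Phi^{-1}(1-\gamma)-\lambda\big)+o(1).
\]
\end{corollary}

In particular, $\cR\to0$ if and only if $\max(\lambda,a-b)\to\infty$, and $\cR\to1$ if and only if $\lambda\to0$ and $a-b\to-\infty$. Our last result compares $b$ with the union-bound threshold.

\begin{theorem}[Location of the window]\label{thm:location}
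Suppose that $n_j=n$ and $N_j=N$ for all $j$, and let $b_0=\sqrt{2dNh(n/N)}$. Then $b_0=\sqrt{2\log M}+o(1)$ and
\[
b_0-b\sim\frac{\sqrt{2\pi}\,d^2\,e^{-(d^2-1)/(4d)}}{(d^2-1)\cos(\pi/(2d))}\cdot\frac{\sqrt n}{\log(N/n)}\Big(\frac nN\Big)^{(d-1)^2/(4d)} .
\]
\end{theorem}

For $N=\lfloor n^{1+\alpha}\rfloor$, the shift tends to $0$ if $\alpha\ge2d/(d-1)^2$ and diverges otherwise. For fixed $n$ we get $b=\sqrt{2dn\log N}+o(1)$, so the critical limit $1/2$ of \cite{GM} is the midpoint of the window.

\begin{remark}
Some lower bound on $n$ is needed for the second assertion of Theorem~\ref{thm:main}. If all $n_j=1$ and $A$ is fixed, the likelihood ratio is an average of $M$ independent lognormal variables. The central limit theorem gives $1-\cR\sim\sqrt{(e^{A^2}-1)/(2\pi M)}$, whereas $1-\Psi\sim A/\sqrt{2\pi M}$.
\end{remark}

\section{Discussions and Future Directions}\label{sec:disc}

\subsection{Connections to existing literature}
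\subsubsection{Submatrix detection}
The closest work is \cite{GM}. Its two lower-bound principles apply a Paley--Zygmund argument and a variance bound to a truncated likelihood ratio. We follow that scheme in \S\ref{subsec:critical}, with a different truncation. The scan threshold in \S\ref{subsec:above} is also theirs, to first order. Controlling the noise on all sub-rectangles of the planted set, as we do in Proposition~\ref{prop:conc}, goes back to \cite{BI}. Knight and Chhor \cite{KC} allow arbitrary side lengths and determine the separation rate up to constants.

\subsubsection{Critical windows}
A likelihood ratio that converges to a constant smaller than $1$ occurs for very sparse sequence models \cite[Chapter 8]{IS} and for the random energy model at its critical temperature \cite{BKL}. Narang, Perkins and Wee \cite{NPW} use this mechanism to obtain a Gaussian window for planted stars. In those problems the window sits at the union-bound threshold. Theorem~\ref{thm:location} shows when this fails for submatrices.

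\subsubsection{Replica-symmetric formulas}
The expression \eqref{def:b} comes from the replica-symmetric potential of rank-one estimation; see \cite{Mio,BMM} for priors that do not depend on the dimension. For sparse priors, the all-or-nothing transition was located to first order in \cite{BMR,NZ}. The formula of \cite{BMR}, for symmetric matrices, requires density at least $N^{-\beta}$ with $\beta<1/6$, and its error is too large to resolve the window. Our interpolation is of Guerra's type, and Lata\l a's argument is presented for the Sherrington--Kirkpatrick model in \cite[\S1.4]{Tal}.

\subsection{Further directions}
When $\cR\to0$ we determine $\log\cR$ to first order, and we do not claim that $\cR\sim\Psi$. We do not determine the rate at which $\cR\to1$ when $n=O(\ell^2)$, nor do we treat the unbalanced shapes of \cite{KC}. Finally, our upper bound in the window uses the likelihood ratio. It would be interesting to know how much the scan test loses there when $\alpha<4$.

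\section{Preliminaries}\label{sec:prelim}

\subsection{Removing the total sum}
Let $e_S=\one_S/\sqrt{|S|}$ and $\xi_S=\langle X,e_S\rangle$, and write $\P_S$ for the law of $W+ae_S$. The likelihood ratio of the uniform mixture of the $\P_S$ is
\[
L=\frac1M\sum_{S\in\cS}e^{a\xi_S-a^2/2}.
\]
It is increasing in every entry and invariant under permutations of each index. So the worst-case type II error of a test that thresholds $L$ equals its type II error under the mixture. By the Neyman--Pearson lemma such tests are minimax, and
\begin{equation}\label{eq:NP}
\cR=\E_0\min(1,L)=\E_S\min(1,1/L).
\end{equation}

For $S,S'\in\cS$ put $x_j=|S_j\cap S_j'|/n_j$ and $\omega=\langle e_S,e_{S'}\rangle=x_1\cdots x_d$. Let $Z$ be the sum of all entries divided by $\sqrt{N_1\cdots N_d}$, and write $\xi_S=\sqrt\rho\,Z+\sqrt{1-\rho}\,\zeta_S$. Under $\P_0$ the $\zeta_S$ are standard normal and independent of $Z$, with correlations $\tilde\omega=(\omega-\rho)/(1-\rho)$. With $\ta=a\sqrt{1-\rho}$,
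\[
L=e^{\lambda Z-\lambda^2/2}\,\tL,\qquad\tL=\frac1M\sum_Se^{\ta\zeta_S-\ta^2/2}.
\]
Let $G_\lambda(x)=\E\min\{1,xe^{\lambda Z-\lambda^2/2}\}$ for $x\ge0$. Then
\begin{equation}\label{eq:G}
\cR=\E_0G_\lambda(\tL),\qquad\Psi=G_\lambda(w),\qquad G_\lambda(1)=2\Phi(-\lambda/2).
\end{equation}
The function $G_\lambda$ is concave, nondecreasing and $1$-Lipschitz, with $0\le G_\lambda(x)\le\min(1,x)$. Hence
\begin{equation}\label{eq:Gscale}
\min(1,t)G_\lambda(x)\le G_\lambda(tx)\le\max(1,t)G_\lambda(x),\qquad wG_\lambda(1)\le\Psi\le\min\{w,G_\lambda(1)\}.
\end{equation}
We also use $\tR(a)=\E_0G_0(\tL)$, the Bayes risk based on $X$ with its grand mean subtracted. It is nonincreasing in $a$, since a weaker signal can be simulated by rescaling the data and adding independent noise.

\subsection{The scalar channel}
Let $\eps_p(r)=p^{-1}\E\Var(\sigma\mid\sqrt r\sigma+Z)$. We use the following standard facts \cite{GSV,GWSV}: $I_p'=p\eps_p/2$, the function $\eps_p$ is continuous and strictly decreasing from $1-p$ to $0$, and $I_p(\infty)=h(p)$. By Legendre duality, $J_p$ is continuous on $[p,1]$. For $x\in(p,1)$ the supremum in \eqref{def:b} is attained at the solution of $\eps_p(r)=1-x$, and $J_p'(x)=pr/2$.

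Conditioning on $\sigma=1$ gives
\begin{equation}\label{eq:eps}
\eps_p(r)=\E\Big[1+\exp\Big(\frac r2+\sqrt rZ-\log\frac{1-p}p\Big)\Big]^{-1}.
\end{equation}
For $r\ge2\log(1/p)$, apply $(1+e^y)^{-1}\le e^{-sy}$ with $s=\frac12-r^{-1}\log(1/p)$ to get $\eps_p(r)\le e^{-rs^2/2}$. So for each $\gamma>0$ there are $c_\gamma,C_\gamma>0$ with
\begin{equation}\label{eq:epsbound}
\eps_p(r)\le e^{-c_\gamma r},\qquad h(p)-I_p(r)=\frac p2\int_r^\infty\eps_p\le C_\gamma\,pe^{-c_\gamma r}\qquad\text{if }r\ge(2+\gamma)\log\frac1p.
\end{equation}

\begin{lemma}\label{lem:b}
We have $b^2\sim2\cE$. Let $q$ be any minimizer in \eqref{def:b}, and put $r_j=n_j^{-1}b^2\prod_{i\ne j}q_i$. There are $c,c_0>0$ such that
\[
r_j\ge(2+c)\ell_j,\qquad1-q_j=\eps_{\rho_j}(r_j)\le e^{-c_0\ell}.
\]
Moreover,
\begin{equation}\label{eq:stationary}
2\sum_jN_jI_{\rho_j}(r_j)=b^2q_1\cdots q_d+\sum_jn_jr_j(1-q_j).
\end{equation}
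\end{lemma}

\begin{proof}
Since $I_p(r)\le\min\{pr/2,h(p)\}$, we have $J_p(x)\le xh(p)$. For a lower bound, take $r=(2+\gamma)\log(1/p)$ with $\gamma$ small and use \eqref{eq:epsbound}. This shows that $J_p(x)\sim xp\log(1/p)$ as $p\to0$, uniformly on $[1/2,1]$. The ratio in \eqref{def:b} is therefore uniformly $(2+o(1))\sum_j\cE_j/\prod_{i\ne j}q_i$. Hence $b^2\sim2\cE$ and every $q_j\to1$.

As $J_p'(x)\to\infty$ when $x\uparrow1$, the minimizer is interior. The first-order condition is $J_{\rho_j}'(q_j)=\rho_jr_j/2$. This gives $1-q_j=\eps_{\rho_j}(r_j)$ and \eqref{eq:stationary}. Finally, $r_j\sim2\ell_j\cE/\cE_j$ and $\cE/\cE_j\ge1+\kappa^{-2}$, so \eqref{eq:epsbound} applies.
\end{proof}

\subsection{Overlap estimates}
Fix
\begin{equation}\label{eq:constants}
\eta_0=\frac1{36d\kappa^2},\qquad\vartheta=\frac{\eta_0}{8d^2\kappa^2},\qquad c_1=\min\Big\{\frac{c_0}{10},\frac{\vartheta^2}{4\kappa}\Big\},\qquad\eta=e^{-c_1\ell}.
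\end{equation}
Call $S'$ \emph{far} from $S$ if $x_{\max}=\max_jx_j\le\eta_0$, and \emph{near} $S$ otherwise. If $S'$ is uniform, the $k_j=n_jx_j$ are independent hypergeometric variables. They satisfy the standard bounds
\begin{equation}\label{eq:HG}
\E e^{sk_j}\le\exp\big(n_j\rho_j(e^s-1)\big),\qquad\P(k_j=k)\le(e\rho_jn_j/k)^k;
\end{equation}
see \cite[\S4]{GM}. Since $\E[x_j\mid x_j\le\eta_0]\le\rho_j$, we also have
\begin{equation}\label{eq:linear}
\E[(\omega-\rho)\far]\le0.
\end{equation}

\begin{lemma}\label{lem:far}
Let $0<\beta\le2b$, $y=\beta^2(\omega-\rho)$ and $\chi(y)=e^y-1-y$. Then
\[
\E[\chi(y)\far]\le e^{o(\beta^2\rho)}-1+o_*(1),\qquad\E[e^y\far]\le e^{o(\beta^2\rho)}+o_*(1).
\]
If $\beta^2\le n\ell/4$, both bounds hold without the indicator.
\end{lemma}

\begin{proof}
The second bound follows from the first by \eqref{eq:linear}, or by $\E y=0$ when there is no indicator. In both versions, $\beta^2x_{\max}\le n\ell/4$ on the domain of integration.

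Let $\Omega=\{\beta^2x_{\max}\le n\ell^{-1/2}\}$. To bound $\E[e^{\beta^2\omega}\one_\Omega]$, integrate out $k_1,\dots,k_d$ in turn using \eqref{eq:HG}. The coefficient $s$ is $O(\ell^{-1/2})$ in the first $d-1$ steps and $O(\ell e^{-\ell})$ in the last. Each step thus replaces $x_j$ by $(1+o(1))\rho_j$, and $\E[e^y\one_\Omega]\le e^{o(\beta^2\rho)}$. As $\E y=0$,
\[
\E[\chi(y)\one_\Omega]\le e^{o(\beta^2\rho)}-1+(1+\beta^2)\P(\Omega^c).
\]

On $\Omega^c$, let $k=k_j$ for an index with $x_j=x_{\max}$. Then $k\ge k_0:=\max(1,cn\ell^{-3/2})$. For such $k$ we have $\P(k_j=k)\le e^{-3\ell k/4}$ and $1+2\beta^2\le C\ell^{5/2}k\le e^{\ell k/4}$. On the domain of integration $\beta^2\omega\le\beta^2x_{\max}^2\le\ell k/4$, so $\chi(y)\le e^{\ell k/4}+\beta^2$. All terms involving $\Omega^c$ therefore total at most $Ce^{-\ell k_0/2}=o(1)$.

If $\ell^2=o(n)$, then $k_0\to\infty$ and this total is $o(\rho)$. It vanishes when $\beta\le1$, because $\Omega^c$ is then empty. So it is $o(\beta^2\rho)$ and can be absorbed in the first term.
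\end{proof}

\section{The free energy near the planted set}\label{sec:local}
Fix $S\in\cS$ and let $\cB=\{S':x_j\ge1-\eta\text{ for all }j\}$. This is a product set $\cB_1\times\dots\times\cB_d$. Define
\[
Y_S=\log\sum_{S'\text{ near }S}e^{a(\xi_{S'}-\xi_S)},\qquad
Y_S^{\cB}=\log\sum_{S'\in\cB}e^{a(\xi_{S'}-\xi_S)},\qquad f(a)=\E_SY_S^{\cB}.
\]
In $f(a)$, the parameter $a$ is also the signal strength under $\P_S$. The two results of this section are the following.

\begin{proposition}[Replica-symmetric formula]\label{prop:RS}
We have $f(b)=\log M-b^2/2+O(\log 2n)$.
\end{proposition}

\begin{proposition}[Concentration]\label{prop:conc}
Suppose that $a\sim b$. For every $u\ge1$, with $\P_S$-probability at least $1-4e^{-u}$,
\[
\big|Y_S-\log M+b^2/2\big|\le C\big(\log2n+u+b\sqrt\eta\,(\sqrt u+|a-b|)\big).
\]
\end{proposition}

\subsection{A sequence model}
Let $q$ and $r$ be as in Lemma~\ref{lem:b}. In this subsection we fix $j$, drop it from $n_j,N_j,q_j,r_j,\cB_j$, and write $p=n/N$. Note that $1-q\le\eta^{10}$.

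Identify $n$-subsets of $[N]$ with their indicator vectors. Let $\sigma^0$ be a uniform $n$-subset, and let $y=\sqrt r\sigma^0+z$ with $z$ standard Gaussian in $\mathbb R^N$. Let $\pi$ be the posterior law of $\sigma^0$ given $y$. The ball $\cB$ is centered at $\sigma^0$. We write $x^{ik}=\langle\sigma^i,\sigma^k\rangle/n$.

\begin{lemma}\label{lem:sequence}
We have
\begin{equation}\label{eq:seqfree}
\E\log\Big[\binom Nn^{-1}\sum_{\sigma\in\cB}e^{\sqrt r\langle y,\sigma\rangle-rn/2}\Big]=\frac{nr}2-NI_p(r)+O(\log2n).
\end{equation}
Given $(\sigma^0,y)$, draw $\sigma^1,\sigma^2$ independently from $\pi(\cdot\mid\cB)$. For any fixed $C_0$ and for $x\in\{x^{01},x^{12}\}$,
\begin{equation}\label{eq:seqexp}
\E\exp\big(C_0n\ell(x-q)^2\big)\le C\sqrt n.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Comparison with a product measure.} Let $\E'$ refer to replicas drawn from $\pi$ itself. Under $\E'$, the pairs $(\sigma^0,\sigma^1)$ and $(\sigma^1,\sigma^2)$ have the same law. Let $\E^\circ$ refer to the same construction with the prior ${\rm Bernoulli}(p)^{\otimes N}$. Put
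\[
P_n=\P^\circ(|\sigma^0|=n)\ge c/\sqrt n,\qquad P_n(y)=\P^\circ(|\sigma^0|=n\mid y).
\]
The law of $(\sigma^0,y,\sigma^1)$ under $\E'$ has density $\one\{|\sigma^0|=|\sigma^1|=n\}/(P_nP_n(y))$ with respect to its law under $\E^\circ$. Under $\E^\circ$, the vectors $\sigma^0,\sigma^1$ are i.i.d.\ given $y$, so this density has second moment $P_n^{-2}$. Hence, for every $F\ge0$,
\begin{equation}\label{eq:compare}
\E'F(\sigma^0,\sigma^1)\le C\sqrt n\,\big(\E^\circ F(\sigma^0,\sigma^1)^2\big)^{1/2}.
\end{equation}
Let $T$ be the Hamming distance between $\sigma^0$ and $\sigma^1$. Under $\E'$ it equals $2n(1-x^{01})$. Under $\E^\circ$ it is binomial, with mean $\bar T=2n\eps_p(r)=2n(1-q)$.

\emph{The cost of restricting to $\cB$.} Put $m=\lfloor\eta n\rfloor+1$, so that $n\le m/\eta\le\eta^{-2m}$. By \eqref{eq:compare} and the binomial tail bound,
\[
\E\,\pi(\cB^c)=\P'(T\ge2m)\le C\sqrt n\,\Big(\frac{e\bar T}{2m}\Big)^m\le C\sqrt n\,(e\eta^9)^m\le\eta^{7m}.
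\]
So the event $\mathsf B=\{\pi(\cB)<1/2\}$ has probability at most $2\eta^{7m}$. Also $\pi(\cB)\ge\pi(\sigma^0)$ and $\E[1/\pi(\sigma^0)]=\binom Nn$. By Markov's inequality, $\E\big(\log\frac1{\pi(\sigma^0)}-\log\binom Nn\big)_+\le1$. Since $\log\binom Nn\le\eta^{-3m}$, we obtain
\begin{equation}\label{eq:restrict}
0\le-\E\log\pi(\cB)\le\log2+\P(\mathsf B)\log\binom Nn+1\le C.
\end{equation}

\emph{Proof of \eqref{eq:seqfree}.} Let $\mu_n$ be the law of $y$, let $\mu=(1-p)N(0,1)+pN(\sqrt r,1)$, and let $\mu_0=N(0,1)$. The left side of \eqref{eq:seqfree} is $\KL(\mu_n\|\mu_0^{\otimes N})+\E\log\pi(\cB)$. Every one-dimensional marginal of $\mu_n$ equals $\mu$, so
\[
\KL(\mu_n\|\mu_0^{\otimes N})=\KL(\mu_n\|\mu^{\otimes N})+N\KL(\mu\|\mu_0).
\]
The first term lies in $[0,\log(1/P_n)]$, because $\mu_n\le\mu^{\otimes N}/P_n$. The second equals $nr/2-NI_p(r)$. With \eqref{eq:restrict}, this proves \eqref{eq:seqfree}.

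\emph{Proof of \eqref{eq:seqexp}.} Replicas in $\cB$ satisfy $|x-q|\le2\eta$. Since $\ell\eta\to0$, the event $\mathsf B$ contributes at most $2\eta^{7m}e^{4C_0n\ell\eta^2}\le2\eta^{7m}e^m\le1$. Off $\mathsf B$ we have $\pi(\cdot\mid\cB)\le2\pi$. By \eqref{eq:compare}, the remaining contribution is at most
\[
C\sqrt n\,\Big(\E^\circ\Big[\exp\Big(\frac{C_0\ell(T-\bar T)^2}{2n}\Big)\one\{|T-\bar T|\le4\eta n\}\Big]\Big)^{1/2}.
\]
Bernstein's inequality gives $\P^\circ(|T-\bar T|\ge t)\le2e^{-t^2/(7\eta n)}$ for $0\le t\le4\eta n$. The last expectation is therefore bounded, again because $\ell\eta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:RS}}
Write $S^0=S$, and let $z_j\in\mathbb R^{N_j}$ be standard Gaussian vectors, independent of each other and of $W$. For $t\in[0,1]$ and $S'\in\cB$, with overlaps taken against $S^0$, set
\begin{align*}
H_t(S')={}&\sqrt t\,b\langle W,e_{S'}\rangle+tb^2\big(\omega-\tfrac12\big)\\
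&+\sum_j\Big[\sqrt{(1-t)r_j}\,\langle z_j,\one_{S_j'}\rangle+(1-t)n_jr_j\big(x_j-\tfrac12\big)\Big].
\end{align*}
Let $\varphi(t)=\E\log\big(M^{-1}\sum_{S'\in\cB}e^{H_t(S')}\big)$ and $\Lambda=b^2q_1\cdots q_d$. Note that $n_jr_jq_j=\Lambda$ for each $j$. At $t=0$ the sum factors into $d$ sequence models. By \eqref{eq:seqfree} and \eqref{eq:stationary},
\begin{equation}\label{eq:ends}
\varphi(1)=f(b)+\frac{b^2}2-\log M,\qquad\varphi(0)=\frac{(d-1)\Lambda}2+O(\log2n).
\end{equation}

Let $\nu_t$ denote expectation over the Gaussian variables and over independent replicas $S^1,S^2,\dots$ drawn from $\cB$ with weights proportional to $e^{H_t}$. For $x\in[0,1]^d$ put
\[
\cC(x)=b^2x_1\cdots x_d-\sum_jn_jr_jx_j,\qquad U(x)=\cC(x)-\cC(q),\qquad Q(x)=db^2|x-q|^2.
\]
We have $\cC(q)=-(d-1)\Lambda$ and $\nabla\cC(q)=0$, so Taylor's theorem gives $|U|\le Q$. A subscript $ik$ indicates evaluation at the overlap vector of $S^i$ and $S^k$.

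The $t$-derivative of the covariance of $H_t(S^1)$ and $H_t(S^2)$ is $\cC_{12}$. That of the mean of $H_t(S^1)$ is $\cC_{01}-\frac12\cC(1,\dots,1)$. Gaussian integration by parts, as in \cite[\S\S1.3--1.4]{Tal}, gives
\begin{equation}\label{eq:phiprime}
\varphi'(t)=\nu_t\big(\cC_{01}-\tfrac12\cC_{12}\big)=-\frac{(d-1)\Lambda}2+\nu_t\big(U_{01}-\tfrac12U_{12}\big).
\end{equation}
For a deterministic function $F$ of $(S^1,S^2)$, it also gives
\begin{equation}\label{eq:nuprime}
\frac d{dt}\nu_t(F)=\nu_t\Big(F\,\big(U_{01}+U_{02}-2U_{03}+U_{12}-2U_{13}-2U_{23}+3U_{34}\big)\Big).
\end{equation}
Here $\cC$ could be replaced by $U$ because the coefficients sum to zero.

We now use Lata\l a's argument. For $\gamma>0$ let $F_\gamma=e^{\gamma Q_{01}}+e^{\gamma Q_{12}}$. For $v,v'\ge0$ we have $ve^{\gamma v'}\le ve^{\gamma v}+v'e^{\gamma v'}$. Each $Q_{ik}$ with $i\neq k$ has the law of $Q_{01}$ or of $Q_{12}$. Therefore $\nu_t(F_\gamma Q_{ik})\le3\,\partial_\gamma\nu_t(F_\gamma)$. The absolute values of the coefficients in \eqref{eq:nuprime} sum to $12$, so
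\[
\partial_t\nu_t(F_\gamma)\le36\,\partial_\gamma\nu_t(F_\gamma).
\]
Thus $t\mapsto\nu_t(F_{37-36t})$ is nonincreasing. Since $b^2\le Cn\ell$, the product structure at $t=0$ and \eqref{eq:seqexp} yield
\[
\nu_t(F_1)\le\nu_0(F_{37})\le Cn^{d/2}\qquad(0\le t\le1).
\]
By Jensen's inequality, $\nu_t(Q_{01}+Q_{12})\le C\log2n$. Integrating \eqref{eq:phiprime} and using \eqref{eq:ends} gives $\varphi(1)=O(\log2n)$, which is the claim. \qed

\subsection{Proof of Proposition~\ref{prop:conc}}
\emph{Inside the ball.} Under $\P_S$,
\[
Y_S^{\cB}=\log\sum_{S'\in\cB}\exp\big(a\langle W,e_{S'}-e_S\rangle-a^2(1-\omega)\big).
\]
On $\cB$ we have $|e_{S'}-e_S|^2=2(1-\omega)\le2d\eta$. So $Y_S^{\cB}$ is $a\sqrt{2d\eta}$-Lipschitz in $W$, and Gaussian concentration gives $|Y_S^{\cB}-f(a)|\le Cb\sqrt{\eta u}$ with probability at least $1-2e^{-u}$. For $\beta\le2b$ we also have
\[
|f'(\beta)|\le\E\max_{S'\in\cB}|\langle W,e_{S'}-e_S\rangle|+2\beta d\eta\le Cb\sqrt\eta .
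\]
By Proposition~\ref{prop:RS}, the required bound holds for $Y_S^{\cB}$ with probability at least $1-2e^{-u}$.

\emph{Outside the ball.} Let $\Sigma=e^{Y_S}-e^{Y_S^{\cB}}$. As $Y_S^{\cB}\ge0$, we have $0\le Y_S-Y_S^{\cB}\le\log(1+\Sigma)$. It suffices to prove
\begin{equation}\label{eq:Sigma}
\P_S\big(\Sigma>e^{u+u/\vartheta}\big)\le2e^{-u}.
\end{equation}
Group the near sets $S'\notin\cB$ by the integers $m_j=n_j(1-x_j)$, and put $D=1-\omega$. Then $\eta<\max_j(1-x_j)\le D\le d\max_j(1-x_j)$. In particular $\cE D\ge c\ell\sum_jm_j$, and so
\begin{equation}\label{eq:profilesum}
\sum_{(m_j)}e^{-\vartheta^2\cE D/3}\le1.
\end{equation}
By \eqref{eq:constants},
\[
\mathfrak h:=\sum_jm_j\log\frac{en_j}{m_j}\le d\kappa nD\log\frac eD\le2\kappa c_1\cE D\le\frac{\vartheta^2}2\cE D.
\]
A group contains at most $\exp(2\mathfrak h+\sum_j(1-x_j)\cE_j)$ sets $S'$. These give at most $e^{\mathfrak h}$ distinct sets $S\setminus S'$.

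Write $W(J)$ for the sum of $W$ over a set $J$, divided by $\sqrt{|S|}$. Both $W(S\setminus S')$ and $W(S'\setminus S)$ have variance $D$. The term of $\Sigma$ indexed by $S'$ is
\[
\exp\big(-a^2D-aW(S\setminus S')+aW(S'\setminus S)\big).
\]
Let $\Omega$ be the event that $W(S\setminus S')\ge-\vartheta aD-u/(\vartheta a)$ for all these $S'$. Since $a^2\sim2\cE$, a union bound and \eqref{eq:profilesum} give
\[
\P(\Omega^c)\le e^{-u}\sum_{(m_j)}e^{\mathfrak h-\vartheta^2a^2D/2}\le e^{-u}.
\]
Because $d\ge2$, we have $\omega\le x_{\max}\min_jx_j$, and thus $x_{\max}-\omega\ge\eta_0D/d$ for near sets. Also $x_j\ge\omega$ and $\cE_j\ge\cE/(d\kappa^2)$ for every $j$. Hence
\[
\sum_j(1-x_j)\cE_j=\cE D-\sum_j(x_j-\omega)\cE_j\le(1-8\vartheta)\cE D.
\]
It follows that
\[
\E_S[\Sigma\one_\Omega]\le e^{u/\vartheta}\sum_{(m_j)}\exp\Big(2\mathfrak h+(1-8\vartheta)\cE D-\big(\tfrac12-\vartheta\big)a^2D\Big)\le e^{u/\vartheta}\sum_{(m_j)}e^{-\vartheta\cE D}\le e^{u/\vartheta}.
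\]
Markov's inequality gives \eqref{eq:Sigma}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We must show that
\begin{equation}\label{eq:goal}
\log\cR=(1+o(1))\log\Psi+o_*(1).
\end{equation}
By passing to subsequences, we may assume that $a/b$, $\lambda$ and $K=\lambda^2+\tau_+^2$ all converge in $[0,\infty]$. We distinguish three regimes according to the limit of $a/b$.

\subsection{The regime $\lim a/b>1$}\label{subsec:above}
Here $\tau\asymp a$ and $\lambda=o(a)$, so $\log\Psi\sim-\tau^2/2$ by \eqref{eq:Gscale}. Put $H=a-\tau=(a^2+b^2)/(2a)$. Then $H^2=b^2+\tau^2$.

\smallskip\noindent\emph{Proof of the upper bound.}
The scan test $\one\{\max_S\xi_S>H\}$ has risk at most $Me^{-H^2/2}+e^{-\tau^2/2}=e^{-\tau^2/2+o(a^2)}$.

\smallskip\noindent\emph{Proof of the lower bound.}
First consider $X'=W+be_S$, and write $\xi'_{S'}=\langle X',e_{S'}\rangle$. We claim that, with probability tending to $1$,
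\begin{equation}\label{eq:totalb}
\sum_{S'\in\cS}e^{b\xi'_{S'}}\le e^{b^2+o(b^2)}.
\end{equation}
For the near sets this follows from Proposition~\ref{prop:conc} at strength $b$, with $u=b$. The sum over the far sets has mean $Me^{b^2/2}\E[e^{b^2\omega}\far]\le e^{b^2+o(b^2)}$ by Lemma~\ref{lem:far}. This proves the claim.

Now let $X=X'+(H-b)e_S$, so that $\xi_{S'}\le\xi'_{S'}+H-b$ for all $S'$. Since $a\ge b$, the bound \eqref{eq:totalb} implies
\[
L\le\frac{e^{a(H-b)-a^2/2}}M\Big(\sum_{S'}e^{b\xi'_{S'}}\Big)^{a/b}\le\exp\Big(aH-\frac{a^2}2-\log M+o(a^2)\Big)=e^{o(a^2)}.
\]
The density of $\P_S$ with respect to the law of this $X$ is $\exp(\tau(\xi_S-H)-\tau^2/2)$. With probability at least $1/3$, both \eqref{eq:totalb} and $\xi_S\ge H$ hold. Therefore $\P_S(L\le e^{o(a^2)})\ge e^{-\tau^2/2}/3$, and \eqref{eq:NP} gives $\cR\ge e^{-\tau^2/2-o(a^2)}$.

\subsection{The regime $a\sim b$}\label{subsec:critical}
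Here $\tau=o(b)$ and $K=o(b^2)$. Let $G$ stand for either $G_\lambda$ or $G_0$; the second choice is needed in \S\ref{subsec:below}. We compare $\E_0G(\tL)$ with $G(w)$. For $u\ge1$, to be chosen later, and a large constant $C$, put
\[
\Delta=C\Big(\frac{\log2n+u+\lambda^2}b+\sqrt\eta\,(\sqrt u+|\tau|)\Big),\qquad
F_S=\log\Big(\frac1M\sum_{S'\text{ near }S}e^{\ta\zeta_{S'}-\ta^2/2}\Big).
\]
Under $\P_S$, the variable $g=\zeta_S-\ta$ is standard normal, and $F_S=\ta g+\ta^2/2-\log M+Y_S$. Also $(\ta^2-b^2)/2=\ta\tau+O(\lambda^2)$ and $|a-b|\le2|\tau|$. Proposition~\ref{prop:conc} therefore gives
\begin{equation}\label{eq:F}
\P_S\big(|F_S-\ta(g+\tau)|\le\ta\Delta-u\big)\ge1-4e^{-u}.
\end{equation}

\smallskip\noindent\emph{The upper bound.}
Since $\tL\ge e^{F_S}$, a change of measure and \eqref{eq:F} give
\begin{equation}\label{eq:truncmean}
\E_0\big[\tL\one\{\tL\le e^u\}\big]=\P_S(\tL\le e^u)\le\Phi(-\tau+\Delta)+4e^{-u}.
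\end{equation}
By the inequalities of Jensen and Markov,
\begin{equation}\label{eq:upper}
\E_0G(\tL)\le G\big(\Phi(-\tau+\Delta)+4e^{-u}\big)+e^{-u}.
\end{equation}

\smallskip\noindent\emph{The truncation for the lower bound.}
Put $s=-\tau-\Delta$ and $\psi(z)=e^{\ta z-\ta^2/2}\one\{z\le\ta+s\}$. Define
\[
V=\frac1M\sum_S\psi(\zeta_S)\one\{F_S\le-u\}\le\tL .
\]
Then $\E_0V=\P_S(g\le s,\,F_S\le-u)$, so by \eqref{eq:F},
\begin{equation}\label{eq:V1}
\Phi(s)-4e^{-u}\le\E_0V\le\Phi(s).
\end{equation}
The near pairs contribute at most $e^{-u}V$ to $V^2$, by the constraint on $F_S$. For far pairs we drop that constraint. Let $\Gamma(t)=\E[\psi(\zeta)\psi(\zeta')]$, where $\zeta,\zeta'$ are jointly normal, standard, and have correlation $t$. Then
\begin{equation}\label{eq:V2}
\E_0V^2\le e^{-u}+\E[\Gamma(\tilde\omega)\far].
\end{equation}

\smallskip\noindent\textbf{Case 1: $K\to\infty$.}
Take $u=K$. Then $\Delta=o(\sqrt K+|\tau|)$, and hence $(\tau\pm\Delta)_+=\tau_++o(\sqrt K)$. So $w$ and $\Phi(-\tau\pm\Delta)$ are all of the form $e^{-\tau_+^2/2+o(K)}$, and $e^{-K}$ is negligible compared with each. By \eqref{eq:Gscale}, also $G(w)\ge e^{-K}$. Thus \eqref{eq:upper} gives $\E_0G(\tL)\le G(w)e^{o(K)}$.

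Let $v=(\tau+\Delta)_+=o(b)$. Bounding the indicator in $\psi$ by $e^{v(\ta-v-z)}$ gives
\[
\Gamma(t)\le\exp\big(-v^2+(\ta-v)^2t\big).
\]
Apply Lemma~\ref{lem:far} with $\beta=(\ta-v)/\sqrt{1-\rho}\le a$. From \eqref{eq:V1} and \eqref{eq:V2} we get $\E_0V=we^{o(K)}$ and $\E_0V^2\le w^2e^{o(K)}$. The Paley--Zygmund inequality gives $\P_0(V\ge\frac12\E_0V)\ge e^{-o(K)}$. With \eqref{eq:Gscale} and the upper bound, this proves
\begin{equation}\label{eq:case1}
\E_0G(\tL)=G(w)e^{o(K)}.
\end{equation}
Since $-\log\Psi\ge\max(\tau_+^2/2,\lambda^2/8)\ge K/10$, we obtain \eqref{eq:goal}.

\smallskip\noindent\textbf{Case 2: $K$ is bounded.}
We first choose $u$ so that
\begin{equation}\label{eq:choice}
e^{-u/2}+|\Phi(-\tau\pm\Delta)-w|=o(\lambda+\Phi(\tau))+o_*(1).
\end{equation}
In general take $u=\sqrt b$. Then $\Delta=o(1+|\tau|)$, and the left side is $o(1)$. If $\ell^2=o(n)$, take instead $u=\log(1/\rho)\asymp\ell$. Then $e^{-u/2}=\lambda/a=o(\lambda)$ and $\Delta=o(\ell^{-1/2})+C\sqrt\eta\,|\tau|$. When $\tau\ge-4\sqrt u$, we have $\Delta(1+|\tau|)\to0$, so $\Phi(\tau\pm\Delta)\sim\Phi(\tau)$. When $\tau<-4\sqrt u$, both $\Phi(\tau)$ and $\Phi(\tau\pm\Delta)$ are at most $e^{-2u}=o(\lambda)$. This proves \eqref{eq:choice}.

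To bound the variance of $V$, expand $\psi$ in orthonormal Hermite polynomials. This gives $\Gamma(t)=\sum_{k\ge0}\psi_k^2t^k$, with $\psi_0=\Phi(s)$. Also $\Gamma(t)\le e^{\ta^2t}$. Let $y=\ta^2\tilde\omega=a^2(\omega-\rho)$. Then
\[
\sum_{k\ge2}\psi_k^2|\tilde\omega|^k\le\begin{cases}y^2\,\Gamma(\ta^{-2})\le ey^2,&|y|\le1,\\ \Gamma(|\tilde\omega|)\le e^{|y|},&|y|>1.\end{cases}
\]
Since $y\ge-\lambda^2$ and $\lambda$ is bounded, both bounds are at most $C\chi(y)$. The term $k=1$ makes a nonpositive contribution to \eqref{eq:V2}, by \eqref{eq:linear}. Lemma~\ref{lem:far} and \eqref{eq:V1} now give
\[
\Var_0V\le9e^{-u}+o(\lambda^2)+o_*(1).
\]
Hence $(\E_0|V-w|^2)^{1/2}=o(\lambda+\Phi(\tau))+o_*(1)$. As $G$ is nondecreasing and $1$-Lipschitz, this and \eqref{eq:upper} yield
\begin{equation}\label{eq:case2}
\E_0G(\tL)=G(w)+o(\lambda+\Phi(\tau))+o_*(1).
\end{equation}
By \eqref{eq:Gscale}, $\Psi\ge c$ and $1-\Psi\ge c(\lambda+\Phi(\tau))$. So \eqref{eq:goal} follows.

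\subsection{The regime $\lim a/b<1$}\label{subsec:below}
Here $\tau\le-cb^2/a$. Since $b^2\gg\log(1/\rho)$ when $n\to\infty$,
\begin{equation}\label{eq:wsmall}
1-w\le e^{-cb^4/a^2}\le\frac ab\,e^{-cb^2/2}=o(\lambda)+o_*(1).
\end{equation}
By \eqref{eq:G}, \eqref{eq:Gscale} and Jensen's inequality,
\[
\tR(a)\,G_\lambda(1)\le\cR\le G_\lambda(1),\qquad w\,G_\lambda(1)\le\Psi\le G_\lambda(1).
\]
As $-\log G_\lambda(1)\asymp\lambda+\lambda^2$, it remains to prove
\begin{equation}\label{eq:centered}
-\log\tR(a)=o(\lambda+\lambda^2)+o_*(1).
\end{equation}

Suppose first that $a^2\le n\ell/4$. Lemma~\ref{lem:far} gives $\E_0\tL^2=\E e^{a^2(\omega-\rho)}\le e^{o(\lambda^2)}+o_*(1)$. If $\lambda$ is bounded, \eqref{eq:centered} follows from $1-\tR(a)\le(\Var_0\tL)^{1/2}$. If $\lambda\to\infty$, it follows from the Paley--Zygmund inequality.

Otherwise $a\asymp b$. Put $a'=(1-\ell^{-1/4})b\ge a$, with corresponding parameters $\lambda'\asymp\lambda$ and $\tau'\le-b\ell^{-1/4}$. Then $\Phi(\tau')\le e^{-cn\sqrt\ell}=o(\lambda)+o_*(1)$. Since $a'\sim b$, we may apply \eqref{eq:case1} or \eqref{eq:case2} at $a'$ with $G=G_0$. This gives \eqref{eq:centered} with $\tR(a')$ in place of $\tR(a)$. As $\tR(a)\ge\tR(a')$, the proof of Theorem~\ref{thm:main} is complete. \qed

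\section{Proofs of the remaining results}\label{sec:rest}

\subsection{Proof of Corollary~\ref{cor:off}}
In part 1 we have $K\to\infty$ and $v:=-\log w=\tau_+^2/2+o(K)$. Gaussian tail bounds in \eqref{eq:Psiexplicit} give
\[
-\log\Psi=v+\frac12\Big(\frac\lambda2-\frac v\lambda\Big)_+^2+o(K).
\]
The main term is $1$-Lipschitz in $v\ge0$, so we may substitute $v=\tau_+^2/2$. This gives the stated exponent. In part 2, \eqref{eq:wsmall} gives $1-\Psi=1-2\Phi(-\lambda/2)+o(\lambda)\sim\lambda/\sqrt{2\pi}$. \qed

\subsection{Proof of Corollary~\ref{cor:window}}
If $a-b$ is bounded then $\tau-(a-b)\to0$, and if $a-b\to\pm\infty$ then $\tau\to\pm\infty$. Thus $w=\Phi(b-a)+o(1)$, and the first assertion follows from Theorem~\ref{thm:main}.

For the second, pass to a subsequence on which all parameters converge. If $\lambda\to\infty$, the sum test has vanishing type II error, as claimed. Suppose that $\lambda$ is bounded. We check that $\tL-w\to0$ in $\P_0$-probability.

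If $\tau\to\infty$, this holds because $\tR(a)\le\cR/G_\lambda(1)\to0$. If $\lim a/b<1$, it follows from \eqref{eq:centered} and $\E_0\tL=1$. The remaining possibility is Case 2 of \S\ref{subsec:critical}. There $V-w\to0$ in $L^2$ and $\P_0(\tL>e^u)\to0$. So \eqref{eq:truncmean} gives $\E_0[(\tL-V)\one\{\tL\le e^u\}]\to0$, which suffices since $\tL\ge V$.

Hence $L$ has the same limit law as $we^{\lambda Z-\lambda^2/2}$. By the Neyman--Pearson lemma, the optimal type II error is the integral over $(0,1-\gamma)$ of the $\P_0$-quantile function of $L$. On this interval that function is at most $1/\gamma$. By bounded convergence the integral is $w\,\Phi(\Phi^{-1}(1-\gamma)-\lambda)+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:location}}
Put $p=n/N$. Stirling's formula gives $Nh(p)-\log\binom Nn=O(\log2n)$, whence $b_0=\sqrt{2\log M}+o(1)$.

Write $\eps_j=1-q_j=\eps_p(r_j)$. The right side of \eqref{eq:stationary} equals
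\[
b^2\Big(\prod_jq_j+\sum_j\eps_j\prod_{i\ne j}q_i\Big)=b^2\big(1+O(\max_j\eps_j^2)\big).
\]
Therefore
\begin{equation}\label{eq:shift}
b_0^2-b^2=n\sum_j\int_{r_j}^\infty\eps_p(r)\,dr+O\big(n\ell\max_j\eps_j^2\big).
\end{equation}
By \eqref{eq:epsbound} and Lemma~\ref{lem:b}, the right side is $O(ne^{-c\ell})$. It follows that $r_j=b_0^2/n+o(1)=2d(\ell+1)+o(1)$.

Let $\ell'=\log((1-p)/p)=\ell+o(1)$, $s(r)=\frac12-\ell'/r$ and $\phi(r)=rs(r)^2/2$. Writing out the Gaussian density in \eqref{eq:eps} gives
\[
\eps_p(r)=\frac{e^{-\phi(r)}}{\sqrt{2\pi r}}\int_{\mathbb R}\frac{e^{s(r)y-y^2/(2r)}}{1+e^y}\,dy.
\]
For $r=2d\ell+O(1)$ we have $s(r)\to(d-1)/(2d)$, so the integral tends to $\pi/\cos(\pi/(2d))$. In the same range, $\phi'(r)\to\gamma_d:=(d^2-1)/(8d^2)$. Also $\phi(2d\ell')=(d-1)^2\ell'/(4d)$. Thus
\[
\eps_j\sim\frac{\sqrt\pi\,e^{-2d\gamma_d}}{2\sqrt{d\ell}\,\cos(\pi/(2d))}\;p^{(d-1)^2/(4d)}.
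\]
The function $\phi$ is convex, and the integral over $y$ is bounded uniformly for $r\ge r_j$. Dominated convergence therefore gives $\int_{r_j}^\infty\eps_p\sim\eps_j/\gamma_d$. The error term in \eqref{eq:shift} is $o(n\eps_1)$, so
\[
b_0-b\sim\frac{dn\,\eps_1}{2\gamma_d\sqrt{2dn\ell}}.
\]
Substituting the asymptotics of $\eps_1$ gives the stated formula. \qed

\end{document}
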